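\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[tmargin=1.25in,bmargin=1.25in,lmargin=1.1in,rmargin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Paug}{\mathrm{P}^{\mathrm{aug}}}
\newcommand{\Eaug}{\mathrm{E}^{\mathrm{aug}}}
\newcommand{\Phat}{\hat{\mathrm{P}}}
\newcommand{\EEhat}{\hat{\mathbb{E}}}

\begin{document}

\title{A short proof of the limit of the speed on Galton-Watson trees with vanishing conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glatzel and Nagel determined the limit of the speed of random walk on a Galton-Watson tree with random conductances, when a fixed fraction of the conductances is sent to zero. We give a short proof of their theorem. The speed is written as the mean effective conductance of three resistors in series, and the limit is then an exchange of two infima. The proof needs neither uniform ellipticity nor a second moment of the offspring law.
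\end{abstract}

\section{Introduction}
\label{sec:intro}

Simple random walk on an infinite supercritical Galton-Watson tree escapes from the root at a deterministic speed, which was computed by Lyons, Pemantle and Peres \cite{LPP95}. Gantert, M\"uller, Popov and Vachkovskaia \cite{GMPV12} extended this law of large numbers to trees whose edges carry independent random conductances. In that case the speed is no longer explicit, and one asks how it depends on the parameters of the model. For biased walks, questions of this type are treated in \cite{BHOZ13,BFS14,BT20}. For random conductances, Glatzel and Nagel \cite{GN21} found that the speed can jump when a positive fraction of the conductances reaches zero, and they identified its limit. The purpose of this note is a simpler proof of that result.

We begin with the model. Let $\nu$ be an offspring law with $\nu(\{0\})=0$ and mean in $(1,\infty)$, let $\mu$ be a law on $(0,\infty)$ with finite mean, and fix $\alpha\in(0,1)$. For $\eps\ge0$ put
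\begin{align}
\mu_\eps=\alpha\delta_\eps+(1-\alpha)\mu ,
\end{align}
and let $\gamma_\eps>0$ be the mean of $\mu_\eps$. Under $\mathrm P_\eps$, the environment $\omega=(T,\rho,\xi)$ consists of a Galton-Watson tree $T$ with root $\rho$ and offspring law $\nu$, and of independent edge conductances $\xi$ with law $\mu_\eps$. We write $d$ for the graph distance, $|x|=d(\rho,x)$ and $\pi(x)=\sum_{y\sim x}\xi(x,y)$. Under $P^x_\omega$, the walk $(X_n)_{n\ge0}$ starts at $x$ and steps from $y$ to a neighbor $z$ with probability $\xi(y,z)/\pi(y)$; it does not move if $\pi(y)=0$.

The cluster $T_0$ of the root is the set of vertices joined to $\rho$ by edges of positive conductance, so it is the whole tree if $\eps>0$. The speed $v(\nu,\mu_\eps)$ is defined by the law of large numbers (see \cite[Theorem 4.1 and Remark 4.1]{GMPV12} and \cite[Section 1]{GN21}): for $\mathrm P_\eps$-almost every $\omega$ with $|T_0|=\infty$,
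\begin{align}\label{LLN}
\lim_{n\to\infty}\frac{|X_n|}{n}=v(\nu,\mu_\eps)\qquad P^\rho_\omega\text{-almost surely.}
\end{align}
If $T_0$ is finite $\mathrm P_0$-almost surely, then $v(\nu,\mu_0)=0$ by convention.

\begin{thm}[{\cite[Theorem 1.2]{GN21}}]\label{thm:main}
With the invariant measure $\Phat_0$ defined in Section \ref{sec:invariant},
\begin{align}
\lim_{\eps\searrow0}v(\nu,\mu_\eps)=\Phat_0(|T_0|=\infty)\cdot v(\nu,\mu_0).
\end{align}
\end{thm}

In \cite{GN21} it is assumed in addition that $\nu$ has a finite second moment and that $\mu([\delta,\delta^{-1}])=1$ for some $\delta>0$. The proof given there follows the trajectory of the walk. It combines weak convergence of the laws of bi-infinite walks, a return estimate which is uniform in $\eps$, moment bounds for effective resistances and for sizes of finite clusters, and an ergodic argument for the time spent in traps.

None of these steps is needed here. Lemma \ref{lem:formula} below expresses $\Phat_\eps(|T_0|=\infty)\,v(\nu,\mu_\eps)$, for $\eps>0$ and $\eps=0$ alike, through a function which is increasing in the conductances. By Dirichlet's principle, this function is continuous as $\eps\searrow0$. We never have to estimate the walk for small $\eps$. Apart from the definition \eqref{LLN} of the speed, we use only textbook facts about effective conductance.

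The speed formula itself is not new. For $\eps>0$ it is a symmetrized form of \cite[Theorem 4.1]{GMPV12}, and a version for trees with leaves is stated in Remark 4.1 there. The symmetric form is due to Carrasco, Lessa and Paquette \cite[Lemma 1 of the arXiv version]{CLP21}, who obtain it for transient reversible trees from a general theorem on horofunctions. We include a direct proof, which allows zero conductances and finite clusters. The formula of \cite{GMPV12} and Dirichlet's principle also appear together in \cite[Proposition 1.1]{GN21}, where they give continuity of the speed among uniformly elliptic laws. What we add is the observation that, in the symmetric and unconditioned form, these two tools already prove Theorem \ref{thm:main}.

Section \ref{sec:invariant} defines the invariant measure and states the speed formula. Section \ref{sec:proofs} contains the proofs.

\section{The invariant measure}
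\label{sec:invariant}

The construction is that of \cite{LPP95,GMPV12}. Take two independent weighted trees $T^-$ and $T^+$ with law $\mathrm P_\eps$ and roots $\rho$ and $\rho'$. Join $\rho$ to $\rho'$ by an edge with an independent conductance $\xi_0$ of law $\mu_\eps$. We call $T^-$ and $T^+$ the halves of the resulting augmented tree $T$, which we root at $\rho$, and we write $\Paug_\eps$ for the law of this environment. The invariant measure is given by
\begin{align}\label{defPhat}
\frac{\mathrm d\Phat_\eps}{\mathrm d\Paug_\eps}=\frac{\pi(\rho)}{\gamma_\eps\deg(\rho)} .
\end{align}
Let $\EEhat_\eps$ denote expectation when $\omega$ has law $\Phat_\eps$ and the walk has law $P^\rho_\omega$.

Let $F(x,y)\ge0$ be a measurable function of a weighted tree and two of its vertices, invariant under isomorphisms. Under $\Paug_\eps$ and given $\deg(\rho)$, the weighted branches attached to $\rho$ are independent and identically distributed. Therefore
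\begin{align}\label{edge}
\gamma_\eps\,\EEhat_\eps[F(X_0,X_1)]
=\Eaug_\eps\bigg[\frac1{\deg(\rho)}\sum_{y\sim\rho}\xi(\rho,y)F(\rho,y)\bigg]
=\Eaug_\eps[\xi_0F(\rho,\rho')].
\end{align}
Exchanging the two halves preserves $\Paug_\eps$, so that
\begin{align}\label{swap}
\Eaug_\eps[\xi_0F(\rho,\rho')]=\Eaug_\eps[\xi_0F(\rho',\rho)].
\end{align}
These two identities are the reason why $\Phat_\eps$ is invariant, and they are all we need to know about it.

The effective conductance from a vertex $x$ to infinity in a locally finite network is
\begin{align}\label{conductance}
\C=\pi(x)\,P^x_\omega(X_n\ne x\text{ for all }n\ge1)
=\inf_f\sum_{\text{edges }\{y,z\}}\xi(y,z)\big(f(y)-f(z)\big)^2 ,
\end{align}
where $f$ runs over the finitely supported functions with $f(x)=1$. The second equality is Dirichlet's principle, see \cite[Chapter 2]{LP16}. Both expressions depend only on the cluster of $x$, so zero conductances are allowed. They show that the walk from $x$ is transient exactly when $\C>0$, and that a connected network containing a transient subnetwork is transient.

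Let $\C^-$ and $\C^+$ be the effective conductances from $\rho$ to infinity in $T^-$ and from $\rho'$ to infinity in $T^+$. For $a,b,c\ge0$ put
\[
\Phi(a,b,c)=\Big(\frac1a+\frac1b+\frac1c\Big)^{-1},
\]
with $\Phi(a,b,c)=0$ if $abc=0$. Since $0\le\Phi(a,b,c)\le\min\{a,b,c\}$, the function $\Phi$ is continuous on $[0,\infty)^3$.

\begin{lem}\label{lem:formula}
For every $\eps\ge0$,
\begin{align}\label{formula}
\Phat_\eps(|T_0|=\infty)\cdot v(\nu,\mu_\eps)=\frac1{\gamma_\eps}\,\Eaug_\eps\big[\Phi(\C^-,\xi_0,\C^+)\big].
\end{align}
\end{lem}

\begin{remark}
The probability in \eqref{formula} equals $1$ for $\eps>0$. For $\eps=0$ it equals $1-q^2$, where $q=\mathrm P_0(|T_0|<\infty)$. This follows from \eqref{edge}, because $\xi_0$ is independent of the halves and, on $\{\xi_0>0\}$, the cluster $T_0$ is finite exactly when the root clusters of both halves are finite.
\end{remark}

\section{Proofs}
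\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We have $\Phat_\eps(|T_0|=\infty)=1$ for $\eps>0$, and $\gamma_\eps\to\gamma_0>0$. By Lemma \ref{lem:formula}, it is therefore enough to show that the expectation in \eqref{formula} is continuous at $\eps=0$.

Sample an environment from $\Paug_0$ and replace every zero conductance by $\eps$. The result has law $\Paug_\eps$. Denote its three conductances in \eqref{formula} by $\C^-_\eps$, $\xi_{0,\eps}$ and $\C^+_\eps$. For either half, let $\mathcal D_\eps(f)$ be the sum in \eqref{conductance}. It has finitely many nonzero terms, so it decreases to $\mathcal D_0(f)$ as $\eps\searrow0$. Hence
\[
\lim_{\eps\searrow0}\C^\pm_\eps
=\inf_{\eps>0}\,\inf_f\mathcal D_\eps(f)
=\inf_f\,\inf_{\eps>0}\mathcal D_\eps(f)
=\C^\pm_0 .
\]
Thus $\Phi(\C^-_\eps,\xi_{0,\eps},\C^+_\eps)\to\Phi(\C^-_0,\xi_{0,0},\C^+_0)$. For $\eps\le1$ these variables are at most $\xi_{0,0}+1$, and dominated convergence finishes the proof. \qed

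\subsection{Proof of Lemma \ref{lem:formula}}

We fix $\eps\ge0$, drop it from the notation and write $v=v(\nu,\mu_\eps)$. Let $A$ be the set of environments in which the walk from $\rho$ is transient, and put
\[
a_n=\EEhat\big[|X_n|\one_A\big].
\]
We show that $a_n/n$ converges to the left side of \eqref{formula} and that $a_{n+1}-a_n$ converges to the right side. The two limits then agree, by Ces\`aro's lemma. Taking increments of the mean distance is a classical way to obtain speed formulas, compare \cite{KL07}.

\medskip\noindent\emph{The limit of $a_n/n$.}
Almost surely, each half with an infinite root cluster satisfies \eqref{LLN}. On $A$, the walk crosses the edge $(\rho,\rho')$ finitely often. So there is a time $k$ at which it is at the root of one half and after which it stays in that half, whose root cluster must then be infinite. Any finite path inside a half is at most as likely for the walk on $T$ as for the walk on that half alone. Hence a null set of infinite paths in the half for the latter walk is also null for the former. By the Markov property at each of the countably many times $k$, we get $|X_n|/n\to v$ almost surely on $A$. Bounded convergence gives
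\begin{align}\label{firstlimit}
\lim_{n\to\infty}\frac{a_n}{n}=\Phat(A)\,v=\Phat(|T_0|=\infty)\,v .
\end{align}
The second equality is trivial if $v=0$. If $v>0$, then $A=\{|T_0|=\infty\}$ almost surely: a finite cluster is recurrent, while an infinite $T_0$ contains the infinite root cluster of a half, which is transient by \eqref{LLN}.

\medskip\noindent\emph{The limit of $a_{n+1}-a_n$.}
On $\{\xi_0>0\}$, the event $A$ is unchanged when $\rho$ and $\rho'$ are exchanged. By the Markov property, \eqref{edge} and \eqref{swap},
\begin{align*}
\gamma a_{n+1}&=\Eaug\big[\xi_0\one_AE^{\rho'}_\omega[d(\rho,X_n)]\big]
=\Eaug\big[\xi_0\one_AE^{\rho}_\omega[d(\rho',X_n)]\big],\\
\gamma a_n&=\Eaug\big[\xi_0\one_AE^{\rho}_\omega[d(\rho,X_n)]\big].
\end{align*}
The difference $d(\rho',x)-d(\rho,x)$ is $1$ on $T^-$ and $-1$ on $T^+$. Subtracting, and then applying \eqref{swap} to the first term, we find
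\begin{align*}
\gamma(a_{n+1}-a_n)
&=\Eaug\big[\xi_0\one_A\big(P^\rho_\omega(X_n\in T^-)-P^\rho_\omega(X_n\in T^+)\big)\big]\\
&=\Eaug\big[\xi_0\one_A\big(P^{\rho'}_\omega(X_n\in T^+)-P^\rho_\omega(X_n\in T^+)\big)\big].
\end{align*}
Let $h(x)=P^x_\omega(X_n\in T^+\text{ for all large }n)$. A transient walk eventually stays in one half, so dominated convergence yields
\begin{align}\label{secondlimit}
\lim_{n\to\infty}\gamma(a_{n+1}-a_n)=\Eaug[I\,\one_A],
\qquad\text{where } I=\xi_0\big(h(\rho')-h(\rho)\big).
\end{align}

It remains to check that $I\one_A=\Phi(\C^-,\xi_0,\C^+)$. This is the series law, used in the same way in \cite{CLP21}. Both sides vanish if $\xi_0=0$, so let $\xi_0>0$. From $\rho$, the walk steps to $\rho'$ with probability $\xi_0/\pi(\rho)$. By \eqref{conductance}, it steps into $T^-$ and never returns with probability $\C^-/\pi(\rho)$. Otherwise it comes back to $\rho$ inside $T^-$. This decomposition and its analogue at $\rho'$ give
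\[
(\xi_0+\C^-)\,h(\rho)=\xi_0h(\rho'),\qquad
(\xi_0+\C^+)\,h(\rho')=\xi_0h(\rho)+\C^+ ,
\]
that is,
\[
I=\C^-h(\rho)=\C^+\big(1-h(\rho')\big).
\]
If $\C^-$ or $\C^+$ is zero, then $I=0=\Phi(\C^-,\xi_0,\C^+)$. Otherwise $A$ occurs, and
\[
1=h(\rho)+\big(h(\rho')-h(\rho)\big)+\big(1-h(\rho')\big)
=I\Big(\frac1{\C^-}+\frac1{\xi_0}+\frac1{\C^+}\Big).
\]
So $I\one_A=\Phi(\C^-,\xi_0,\C^+)$ in all cases, and \eqref{formula} follows from \eqref{firstlimit} and \eqref{secondlimit}. \qed

\end{document}
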